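# Link homology for Frobenius extensions without a generator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khovanov showed that a Frobenius extension that is free of rank two gives a link homology theory. Later work made this strictly functorial and treated the extensions $R\subset R[X]/(P)$ of every rank. We remove the assumption that the extension has a generator. Every curvilinear Frobenius system over any commutative ring gives a strictly functorial link homology. This includes every Frobenius system of rank two or three. Khovanov's own cube complex is a link invariant exactly when the extension is projective of rank two, which answers questions of Espinoza, Im and Khovanov. In each rank $N\ge4$, we show that our chain complexes cannot be extended to all Frobenius systems.

## 1. Introduction

All rings are commutative. A *Frobenius system* $\mathcal F=(R,A,\epsilon)$ consists of an inclusion of nonzero rings $R\subset A$, with $A$ finitely generated and projective over $R$, and an $R$-linear form $\epsilon$ such that $a\mapsto\epsilon(a\,\cdot)$ is an isomorphism $A\to\operatorname{Hom}_R(A,R)$. This is equivalent to the definition in [Kh]. Every other such form is a *twist* $\epsilon(t\,\cdot)$ by a unique $t\in A^\times$.

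We write $m,\Delta$ for the multiplication and comultiplication, and $\mathcal F(D)$ for Khovanov's cube complex of an oriented link diagram $D$. If $A$ has constant rank $N$, a *generator* is an element $x$ such that $1,x,\dots,x^{N-1}$ is an $R$-basis of $A$.

### Previous results

* Khovanov [Kh, Propositions 4–6], building on Bar-Natan [BN], proved that rank two systems with a generator give link homologies. After a twist, these are functorial up to sign.
* The sign was removed for particular systems in, among other papers, [CMW] and [Bl]. Vogel [Vo] proved strict functoriality for every rank two system with a generator.
* The Khovanov–Rozansky homology [KR] has an equivariant form [MV, Kr, RW], which covers the algebras $R[X]/(P)$ with $P$ monic. Ehrig, Tubbenhauer and Wedrich [ETW] proved that it is strictly functorial.

All these results require a generator. Espinoza, Im and Khovanov [EIK] constructed rank two systems over Dedekind domains that are not free. They asked when $\ker m\cong A$, as needed for the first Reidemeister move, and what further conditions the second and third moves require.

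### New results

Call an $R$-algebra $A$, projective of rank $N$, *curvilinear* if $A\otimes_Rk$ has a generator for every algebraically closed field $k$ over $R$. Equivalently, each $A\otimes_Rk$ is a product of algebras $k[z]/(z^n)$.

Let $\mathbf{Link}$ be the category of oriented link diagrams and isotopy classes of oriented link cobordisms in $\mathbb R^3\times[0,1]$. Let $K^b(R)$ be the homotopy category of bounded complexes of finitely generated projective $R$-modules.

**Theorem A.** *Every curvilinear Frobenius system $\mathcal F=(R,A,\epsilon)$ of rank $N\ge2$ determines a functor $C\colon\mathbf{Link}\to K^b(R)$, with no sign ambiguity, with the following properties.*

1. *On crossingless diagrams with counterclockwise circles, and on surfaces in $\mathbb R^2\times[0,1]$ between them, $C$ is the TQFT of $\mathcal F$.*
2. *$C$ commutes with base change and with isomorphisms of Frobenius systems. The complex $C(D)$ depends only on the algebra $A$, naturally in $A$.*
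3. *If $A=R[X]/(P)$, then $C(D)$ is the equivariant Khovanov–Rozansky complex specialized at $P$.*
4. *If $N=2$, then $C(D)\cong\mathcal F(D)$.*
5. *If $R$ and $A$ are graded and $\epsilon$ has degree $-2d$, then $C(D)$ is a complex of graded modules and $C(\Sigma)$ has degree $-d\chi(\Sigma)$.*

*Every Frobenius system of rank two or three is curvilinear.*

For example, the ring of integers $\mathcal O$ of a number field is curvilinear over $\mathbb Z$. It is Frobenius when its different is principal. Dedekind's cubic field, defined by $z^3-z^2-2z-8$, has class number one and $\mathcal O/2\cong\mathbb F_2^3$. Theorem A applies to it, although $\mathcal O$ has no generator even after localizing at $2$.

**Theorem B.** *For an arbitrary Frobenius system $\mathcal F$, the following are equivalent.*

1. *The homotopy type of $\mathcal F(D)$ is invariant under all Reidemeister moves.*
2. *It is invariant under the first move.*
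3. *It is invariant under the second move.*
4. *$A$ has rank two at every prime of $R$.*

*In this case $\ker m\cong A$. Moreover, for every diagram with a base point,*
$$\mathcal F(D)\cong\widetilde C(D)\otimes_{\mathbb Z[H]}A,\qquad H\mapsto m\Delta(1),$$
*where $\widetilde C(D)$ is the reduced Bar-Natan complex over $\mathbb Z[H]$.*

The necessity of rank two is a familiar count; see [Kh, EIK]. For free $A$, the displayed formula goes back to Naot [Na] and Vogel [Vo, Proposition 2.8]. The new content is that no further condition is needed.

By Theorem A(2), a curvilinear algebra over a scheme gives a complex of vector bundles $C(D)$ on that scheme.

**Theorem C.** *For each $N\ge4$ there is a rank $N$ Frobenius system over $\mathbb Q[r_1,\dots,r_4]$, curvilinear over $U=\mathbb A^4\setminus\{0\}$, with the following property. For the standard diagram $D$ of the negative trefoil, the vector bundle $C^{-3}(D)$ on $U$ does not extend to a vector bundle on $\mathbb A^4$.*

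So, for $N\ge 2$, the complexes $C(D)$ extend to all rank $N$ Frobenius systems, as complexes of finitely generated projective modules compatible with base change, if and only if $N\le3$. This is a chain-level statement. It does not exclude an extension defined only up to homotopy.

### Method

A curvilinear algebra acquires a generator after a faithfully flat base change. We determine exactly how the Khovanov–Rozansky functor depends on the generator (Proposition 4). The form $\epsilon$ cancels this dependence, and the functor then descends.

Related rescalings of foam evaluation appear in [KK]. The Witt algebra actions of [QRSW, GR] are infinitesimal analogues of our change of generator. Comparing Reidemeister maps through their endomorphism rings and a semisimple specialization is an idea from [BN, BM, Bl, ETW].

## 2. Facts about foams

Fix $N\ge2$. Let $\Lambda=\mathbb Z[x_1,\dots,x_N]^{S_N}$, with $\deg x_i=2$, and let $A_\Lambda=\Lambda[X]/\prod_i(X-x_i)$.

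We use $\mathfrak{gl}_N$ webs and foams as in [RW, ETW]. Webs lie in the plane or in a disc, and their boundary points have thickness one. A facet of thickness $n$ can be decorated by a symmetric polynomial in $n$ variables. A decoration on a facet of thickness one is called a *dot*; dots are labelled by elements of $A_\Lambda$.

A *colouring* $c$ assigns to each facet $f$ a subset $c(f)\subset\{1,\dots,N\}$ whose size is the thickness of $f$. At a seam, the set on the thickest facet is the disjoint union of the other two. Let $F_i$ be the union of the closed facets containing the colour $i$. Let $F_{ij}$ be the union of those containing exactly one of $i,j$. A coloured web $W$ similarly contains oriented curves $W_i$.

We use the following known results.

**(F1) Evaluation** [RW]. A closed foam $F$ with decoration $f$ has evaluation
$$\langle F,f\rangle=\sum_c\pm f(c)\prod_{i<j}(x_i-x_j)^{-\chi(F_{ij})/2}\in\Lambda .$$
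The sign depends only on $(F,c)$. To compute $f(c)$, substitute on each facet the variables indexed by its colours. In the foam category, a linear combination of foams is zero exactly when all its closures evaluate to zero. Put $V(W)=\operatorname{Hom}(\varnothing,W)$.

**(F2) Ranks** [RW; ETW, §2]. Let $W,W'$ have $2k$ boundary points. Then $\operatorname{Hom}(W,W')$ is graded free over $\Lambda$. Its graded rank is $q^{k(N-1)}$ times the MOY value of the closed web obtained by gluing $W'$ to the reflection of $W$. An undecorated colourable foam has degree
$$k(N-1)-\sum_{i<j}\chi(F_{ij}).$$
Surfaces of thickness one give the TQFT of $(A_\Lambda,\epsilon_X)$, where $\epsilon_X$ is the coefficient of $X^{N-1}$, up to a fixed sign. The module $V$ of a circle of any thickness is spanned by decorated cups. Inserting a digon in an edge of thickness two doubles $V$, the two copies being given by the undotted and once-dotted digon-cups.

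**(F3) Good position** [QRSW, §2.1]. Every foam is isotopic to a composite of traces of isotopies, associativity foams, zips, unzips, digon-cups, digon-caps, and cups, caps and saddles inside facets.

**(F4) Complexes** [KR; ETW, §3]. A crossing has an oriented resolution $W^{\rm or}$ and a resolution $W^{\rm th}$ with an edge of thickness two. The complex $C_\Lambda(T)$ of a tangle diagram is assembled from
$$q^{1-N}W^{\rm or}\xrightarrow{\rm zip}q^{-N}W^{\rm th},\qquad q^{N}W^{\rm th}\xrightarrow{\rm unzip}q^{N-1}W^{\rm or}$$
for positive and negative crossings respectively. Here $W^{\rm or}$ is in homological degree $0$. For link diagrams we apply $V$.

A dot on an edge of the diagram is a chain map. Moving it along its strand through a crossing does not change its homotopy class. For the dot $X$, the homotopy is the opposite zip or unzip, up to sign.

**(F5) Functoriality** [ETW, §4; see §1.6 there for integer coefficients]. The assignment $C_\Lambda$ extends to a functor $\Psi$ on $\mathbf{Link}$. Planar isotopies, births, deaths and saddles act by the corresponding foams, up to sign. Reidemeister moves act by degree-preserving homotopy equivalences of the local tangle complexes.

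**(F6) The case $N=2$** [Bl, BHPW]. There is an isomorphism $j$ from $C_\Lambda(D)$ to Khovanov's complex for $(\Lambda,A_\Lambda,\epsilon_X)$, defined vertex by vertex on the cube. Under $j$, a dot $a$ on a given edge becomes multiplication on the corresponding circle, either by $a$ or by $\bar a=\operatorname{tr}(a)-a$. Sign conventions do not affect this statement: discrepancies in the signs of the edge maps form a 1-cocycle on the cube, and hence a coboundary.

Now let $x$ be a generator of an $R$-algebra $A$. Its characteristic polynomial defines a map $\Lambda\to R$ with $A=A_\Lambda\otimes_\Lambda R$. Base change gives a foam category $\mathrm{Foam}_x$, modules $V_x(W)$, complexes $C_x(D)$, a functor $\Psi_x$ and a Frobenius form $\epsilon_x$.

## 3. Twisting the functor

For a link diagram $D$, let
$$\rho(D)=\operatorname{rot}(D)+\operatorname{wr}(D)$$
be the sum of its rotation number and writhe. By Whitney's formula, $\rho(D)$ has the parity of the number of components.

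Let $S$ be a union of components of a link cobordism, with incoming and outgoing subdiagrams $\partial_0S$ and $\partial_1S$. Put
$$E(S)=\tfrac12\bigl(\chi(S)+\rho(\partial_0S)-\rho(\partial_1S)\bigr)\in\mathbb Z .$$

The number $E$ is additive under composition. It is also additive over components. Indeed, $\rho$ of a union of two subdiagrams is the sum of their values of $\rho$ plus twice their linking number. For disjoint surfaces $S,S'$, we have $\operatorname{lk}(\partial_0S,\partial_0S')=\operatorname{lk}(\partial_1S,\partial_1S')$, so the linking terms cancel.

For $t\in A^\times$, define $\Psi_x^t(\Sigma)$ as follows. Present $\Sigma$ as a movie. For each component $S$, insert the dot $t^{E(S)}$ at a point of $S$ in some frame. Then compose all the maps.

**Lemma 1.** *$\Psi_x^t$ is a functor $\mathbf{Link}\to K^b(R)$.*

*Proof.* A dot slides along a component of a frame by (F4). It commutes with the map of an elementary move if it lies outside the disc of that move. So the position of the dot on $S$ does not matter.

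Isotopic cobordisms are related by movie moves [CS]. For each such move, every component of $\Sigma$ meets a frame that is not interior to the segment being replaced. Put the dots in such frames and apply (F5). This proves isotopy invariance. The two additivity properties of $E$ give compatibility with composition. ∎

## 4. Changing the generator

### 4.1 The universal case

Algebras with two generators $x,y$ are classified by the ring
$$\Lambda_2=\Lambda[c_0,\dots,c_{N-1}][\mathfrak d^{-1}].$$
Here $y=\sum c_nx^n$, and $\mathfrak d$ is the determinant of $1,y,\dots,y^{N-1}$ in the basis $1,x,\dots,x^{N-1}$. This ring is a domain. It is flat over $\Lambda$ through $x$, and by symmetry also through $y$. The same holds for the ring $\Lambda_3$ classifying algebras with three generators.

For now, let $R$ be one of these two rings, and let $K$ be an algebraic closure of its fraction field. There are $N$ distinct $R$-algebra maps $A\to K$, written $a\mapsto a_i$.

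The vanishing criterion of (F1) remains valid in $\mathrm{Foam}_x$ and $\mathrm{Foam}_y$. Indeed, finitely many closures embed each Hom module in a free $\Lambda$-module, and flat base change preserves the embedding.

We can therefore regard a decoration as a $K$-valued function on colourings. The functions that occur are the polynomials over $R$ in the elementary symmetric functions of the sets $\{x_i:i\in c(f)\}$. They are the same for $x$ and $y$, since each generator is a polynomial in the other.

Put
$$u_{ij}=\frac{y_i-y_j}{x_i-x_j},\qquad w_i=\prod_{j\ne i}u_{ij}^{-1},\qquad u(I)=\prod_{i<j,\ i,j\in I}u_{ij}.$$
Each $u_{ij}$ is a symmetric polynomial over $R$ in $x_i,x_j$. Comparing Vandermonde determinants gives $\prod_{i<j}u_{ij}\in R^\times$.

Consequently $u(I)^{\pm1}$ is a polynomial that is symmetric in the variables indexed by $I$ and, separately, in the remaining variables. The remaining variables can be eliminated, because symmetric functions of all the $x_i$ lie in $R$. So $u(I)$ is an invertible decoration on a facet coloured $I$. In the same way, the $w_i$ are the values of a unit $w\in A$.

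For a coloured foam $F\colon W\to W'$, define
$$\alpha_i=\tfrac12\bigl(\chi(F_i)-\chi(W_i)+\operatorname{rot}W_i-\operatorname{rot}W'_i\bigr),$$
$$\beta_{ij}=\chi(F_i\cap F_j)-\chi(W_i\cap W_j),$$
$$\delta_F(c)=\prod_iw_i^{\alpha_i}\prod_{i<j}u_{ij}^{\beta_{ij}}.$$
For arcs, $\operatorname{rot}$ means total turning divided by $2\pi$.

**Lemma 2.** *The $\alpha_i$ are integers, and $\delta_F$ is an invertible decoration. The rule $(F,f)\mapsto(F,f\delta_F)$ defines an $R$-linear isomorphism $\Phi\colon\mathrm{Foam}_y\to\mathrm{Foam}_x$ that respects planar gluing and dots.*

*Proof.* Put $F$ in good position. A cup, cap or saddle in a facet $f$ changes both the Euler characteristic and the rotation number by $\pm1$, for each colour $i\in c(f)$. It therefore contributes to these $\alpha_i$ an integer that does not depend on the colouring. The other basic foams change each $W_i$ by an isotopy and contribute nothing. Thus $\prod w_i^{\alpha_i}$ is an invertible decoration.

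Next triangulate $F$ compatibly with its strata and with $W$. Each open simplex $\sigma$ has a thickest adjacent facet $f_\sigma$. It lies in $F_i\cap F_j$ exactly when $i,j\in c(f_\sigma)$. Hence
$$\prod_{i<j}u_{ij}^{\beta_{ij}}=\prod_{\sigma\not\subset W}u\bigl(c(f_\sigma)\bigr)^{(-1)^{\dim\sigma}},$$
which is also an invertible decoration.

The numbers $\alpha_i$ and $\beta_{ij}$ vanish on identity foams. They are additive under composition and planar gluing.

If $F$ is closed, cutting along the boundary circles of $F_i\cap F_j$ gives
$$\chi(F_{ij})=\chi(F_i)+\chi(F_j)-2\chi(F_i\cap F_j)=2(\alpha_i+\alpha_j-\beta_{ij}).$$
So $\delta_F(c)=\prod u_{ij}^{-\chi(F_{ij})/2}$, and (F1) gives
$$\langle F,f\rangle_y=\langle F,f\delta_F\rangle_x. \tag{4.1}$$

Every closure of a foam is obtained by planar gluing with an identity foam, followed by composition with foams from and to the empty web. Since $\delta$ is multiplicative and invertible, (4.1) shows that $\Phi$ and its inverse preserve the relations. ∎

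Applying (4.1) to a dotted sphere gives
$$\epsilon_y=\epsilon_x(w\,\cdot). \tag{4.2}$$

Consider a crossing whose thick edge has colours $\{i,j\}$. Its zip has $\delta=u_{ij}$, and its unzip has $\delta=1$. For a tangle diagram $T$, let $\eta_T$ multiply each resolution by $u_{ij}^{-1}$ on every thick edge that comes from a positive crossing. Then
$$\eta_T\colon\Phi(C_y(T))\to C_x(T)$$
is an isomorphism of complexes. For link diagrams we obtain
$$\varphi_{x,y}=\eta\circ\Phi\colon C_y(D)\xrightarrow{\ \cong\ }C_x(D).$$

Base change from $\Lambda_2$ now defines $\varphi_{x,y}$ and $w=w_{x,y}$ for any two generators over any ring. Equation (4.2) continues to hold.

**Lemma 3.** *The maps $\varphi_{x,y}$ commute with dots and with base change. They satisfy $\varphi_{x,x}=1$ and $\varphi_{x,y}\varphi_{y,z}=\varphi_{x,z}$ as chain maps. Also $w_{x,y}w_{y,z}=w_{x,z}$.*

*Proof.* Only the product formulas need comment, and it suffices to check them over $\Lambda_3$. There the $u_{ij}$ multiply under successive changes of generator. Each of $\delta_F$, $\eta$ and $w$ is a monomial in the $u_{ij}$, with exponents independent of the generators. ∎

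### 4.2 Cobordism maps

**Proposition 4.** *For every link cobordism $\Sigma$,*
$$\varphi_{x,y}\,\Psi_y(\Sigma)\,\varphi_{x,y}^{-1}\simeq\Psi_x^{w}(\Sigma).$$

*Proof.* We may work over $R=\Lambda_2$. Both sides are functors, so it suffices to treat elementary cobordisms.

For a planar isotopy, $\delta=1$ and $E=0$. A birth, death or saddle on a component $S$ does not change the writhe of its boundary. On every resolution, $\delta$ is therefore the dot $w^{E(S)}$. These maps commute with $\eta$, so the formula holds for them.

Up to inverses, it remains to treat the following moves $T\to T'$:

* R1$^-$, the creation of a negative kink;
* R1$^+$, the removal of a positive kink;
* R2, the creation of two crossings;
* R3, the positive braid move $\sigma_1\sigma_2\sigma_1\to\sigma_2\sigma_1\sigma_2$.

Every other oriented third move is isotopic, as a cobordism, to a composite of second moves and this move or its inverse. This follows from the movie move MM6; see [CMW].

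Let $k$ be the number of strands, and let $\kappa_x,\kappa_y$ be the local equivalences of (F5).

**Step 1: the discrepancy is an element of $A^{\otimes k}$.** The endomorphisms of $C_x(T)$ up to homotopy form the algebra $A^{\otimes k}$, acting by dots at one end of each strand. For a crossingless tangle this is (F2), and the cases R1 and R2 follow. For R3 it holds because the complex of a braid is invertible up to homotopy. Hence
$$\eta_{T'}\,\Phi(\kappa_y)\,\eta_T^{-1}\simeq\kappa_x\circ g \tag{4.3}$$
for a unique $g\in A^{\otimes k}$.

We must show that $g=w^E$ for R1 and that $g=1$ otherwise. Since $A^{\otimes k}$ is free over $R$, it suffices to compute the values $g(c)\in K$ for all colourings $c$ of the $k$ strands.

**Step 2: reduction to one resolution.** Extend scalars to $K$ and split idempotents. Placing the primitive idempotents of $A\otimes_RK=K^N$ on the edges of $T$ decomposes its complex according to colourings of the edges.

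Suppose the colour changes from $i$ to $j\ne i$ along a strand. By (F4), the nonzero scalar $x_i-x_j$ is null-homotopic on that summand. So the summand is contractible.

For a colouring $c$ that is constant along strands, exactly one resolution $W$ can contribute. It is oriented at crossings of equal colours and thick at crossings of different colours. Let $W'$ be the corresponding resolution of $T'$.

The maps in (4.3) commute with the idempotents at the endpoints. So the component of $\kappa_x$ between the one-term summands $(W,c)$ and $(W',c)$ is an isomorphism. Homotopic maps have the same component between these summands.

**Step 3: identification of the component.** By the shifts in (F4), the component $W\to W'$ of the universal map $\kappa$ over $\Lambda$ has degree $1-N$ for R1, and degree $0$ otherwise.

The table lists all cases and gives an undecorated foam $F\colon W\to W'$ in each. The colours $i,j,l$ are distinct, so the last row occurs only for $N\ge3$. We write $B_1,B_2$ for the thick resolutions of $\sigma_1,\sigma_2$, and $[n]=(q^n-q^{-n})/(q-q^{-1})$.

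| Move | Colours | $W\to W'$ | $F$ | MOY value of the glued web |
|---|---|---|---|---|
| R1$^-$ | $i$ | arc → arc and circle | cup | $[N]^2$ |
| R1$^+$ | $i$ | arc and circle → arc | cap | $[N]^2$ |
| R2, parallel | $i,i$ | two arcs → two arcs | identity | $[N]^2$ |
| R2, antiparallel | $i,i$ | two arcs → two turnbacks and circle | saddle and cup | $[N]^2$ |
| R2, either type | $i,j$ | two arcs → both crossings thick | $Z$ | $[2][N][N-1]$ |
| R3 | $i,i,i$ | three arcs → three arcs | identity | $[N]^3$ |
| R3 | $i,i,j$ or $j,i,i$ | $B_1B_2$ or $B_2B_1$ → itself | identity | $[2]^2[N][N-1]^2$ |
| R3 | $i,j,i$ | $B_1B_1\to B_2B_2$ | reflected $Z$, then $Z$ | $[2]^2[N][N-1]^2$ |
| R3 | $i,j,l$ | $B_1B_2B_1\to B_2B_1B_2$ | $Y$ | $[2]\cdot([3]+2)[N][N-1][N-2]+[N][N-1]^2$ |

The foams $Z$ and $Y$ are defined as follows.

* In the trace of an R2 move on plane curves, two discs cross along an arc. To obtain $Z$, replace (crossing) × arc by (thick resolution) × arc.
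* For $Y$, take three parallel square sheets. Glue all three along a central hexagon. Six arms run from its sides, three to the bottom and three to the top. Along these arms, glue alternately sheets $1,2$ and sheets $2,3$. This is the usual six-valent foam.

The colouring $c$ extends over both foams. For $Y$, the six regions between the arms carry the six orderings of $i,j,l$. In both foams, $F_i$ and $F_i\cap F_j$ are discs for all colours that occur. Also $\chi(F_{ij})$ is $2$ if both colours occur and $1$ if only one does. So their degree is
$$k(N-1)-k(k-1)-k(N-k)=0 .$$
The other foams have the required degree directly by (F2).

The MOY values follow from the circle and digon relations. For the last row, let $B$ be the web that merges all three strands and splits them again, and use
$$B_1B_2B_1=B+B_1,\quad B_2B_1B_2=B+B_2,\quad B^2=[2][3]B,\quad BB_n=B_nB=[2]B .$$
The closure of $B$ has value $[N][N-1][N-2]$.

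In every row, $q^{k(N-1)}$ times the MOY value has lowest term $q^{\deg F}$, with coefficient $1$. By (F2), the part of $\operatorname{Hom}(W,W')$ in that degree is infinite cyclic.

In every row, $c$ extends uniquely over $F$, since every facet except the hexagon meets the boundary. Closing $F$ by its mirror image, with the idempotents of $c$ inserted, gives a single nonzero term in (F1). So $F$ is nonzero as a map $(W,c)\to(W',c)$.

It follows that the component $W\to W'$ of $\kappa$ is $rF$ for some $r\in\mathbb Q$. By Step 2, $r\ne0$. The same $r$ serves for $\kappa_x$ and $\kappa_y$.

**Step 4: computation of $g(c)$.** Let $p_{ij}(T)$ be the number of positive crossings between the colours $i$ and $j$. Taking components in (4.3) gives
$$g(c)=\prod_iw_i^{\alpha_i(F)}\prod_{i<j}u_{ij}^{\,\beta_{ij}(F)+p_{ij}(T)-p_{ij}(T')}.$$

For R2 with distinct colours, $\beta_{ij}=1$ and $p_{ij}$ increases by $1$. In all other rows, $p_{ij}$ is unchanged and $\beta_{ij}=0$. In the last two rows this reads $\beta_{ij}=2-2$ and $\beta_{ij}=1-1$. So the second product is $1$.

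The rotation number of $W_i$ equals the total rotation number of the strands coloured $i$. For R2 and R3 it is unchanged, and $\chi(F_i)=\chi(W_i)$. Hence $\alpha_i=0$ and $g=1$.

For R1, let $e=\pm1$ be the rotation number of the small circle. For R1$^-$ we get $\alpha_i=(1-e)/2$, while $\rho$ increases by $e-1$. For R1$^+$ we get $\alpha_i=(1+e)/2$, while $\rho$ decreases by $e+1$. In both cases $\alpha_i=E$, so $g=w^E$. ∎

## 5. Descent and the proof of Theorem A

**Lemma 5.** *If $A$ is curvilinear, then $A\otimes_RR'$ has a generator for some faithfully flat $R$-algebra $R'$. Every Frobenius system of rank two or three is curvilinear.*

*Proof.* Cover $\operatorname{Spec}R$ by finitely many affine opens $\operatorname{Spec}R_\nu$ on which $A$ has a basis $a_1,\dots,a_N$. Put $x=\sum z_na_n$, with indeterminates $z_n$, and let $\mathfrak d_\nu$ be the determinant of $1,x,\dots,x^{N-1}$.

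The algebra $R_\nu[z_1,\dots,z_N][\mathfrak d_\nu^{-1}]$ is flat over $R_\nu$. All its fibres are nonempty because $A$ is curvilinear. Take $R'$ to be the product of these algebras.

Over an algebraically closed field $k$, the only local algebra of dimension at most three without a generator is $k[v,z]/(v,z)^2$. Its socle has dimension two, so it is not Frobenius. ∎

**The complexes.** Choose $R'$ and a generator $\xi$ as in Lemma 5. Over $R''=R'\otimes_RR'$, the two images of $\xi$ are generators $x,y$. By Lemma 3, $\varphi_{x,y}$ is a descent datum on $C_\xi(D)$.

Faithfully flat descent [SGA1, Exposé VIII] gives a bounded complex $C(D)$ of finitely generated projective $R$-modules with
$$C(D)\otimes_RR'=C_\xi(D).$$

**The maps.** For each generator $x$, define the unit $t_x$ by $\epsilon=\epsilon_x(t_x\,\cdot)$. By (4.2), $t_x=wt_y$. Since $\varphi_{x,y}$ commutes with dots, Proposition 4, applied to the successive pieces of a movie, gives
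$$\varphi_{x,y}\,\Psi_y^{t_y}(\Sigma)\,\varphi_{x,y}^{-1}\simeq\Psi_x^{wt_y}(\Sigma)=\Psi_x^{t_x}(\Sigma). \tag{5.1}$$

For $\Sigma\colon D\to D'$, let $M=H^0\operatorname{Hom}_R(C(D),C(D'))$ be the module of homotopy classes of chain maps. Its formation commutes with flat base change. Faithful flatness makes
$$M\longrightarrow M\otimes_RR'\rightrightarrows M\otimes_RR''$$
an equalizer. By (5.1), the class of $\Psi_\xi^{t_\xi}(\Sigma)$ comes from a unique element $C(\Sigma)\in M$. Uniqueness and Lemma 1 show that $C$ is a functor.

**Properties (2) and (3).** Given two choices $(R'_1,\xi_1)$ and $(R'_2,\xi_2)$, compare them by $\varphi_{\xi_1,\xi_2}$ over $R'_1\otimes_RR'_2$. By Lemma 3, this map descends to a canonical isomorphism between the resulting complexes, and these isomorphisms compose correctly. By (5.1), they respect cobordism maps.

Every step commutes with base change and with isomorphisms. The form $\epsilon$ was not used to define $C(D)$. This proves (2). Taking $R'=R$ proves (3).

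**Property (1).** The cup on a counterclockwise circle has $\delta=1$. So $C(D)=A^{\otimes n}$ for a diagram of $n$ such circles.

Let $S$ be a connected surface from $n_0$ to $n_1$ such circles. Then $E(S)=(\chi(S)+n_0-n_1)/2$. This is the number of caps minus the number of splitting saddles. Twisting a Frobenius form by $t$ inserts $t$ at each cap and $t^{-1}$ at each splitting saddle. So $\Psi_x^{t_x}$ restricts to the TQFT of $\epsilon_x(t_x\,\cdot)=\epsilon$.

**Property (5).** A grading of $R$ is a coaction $R\to R[\lambda^{\pm1}]$. A grading of an $R$-module is an isomorphism between its base changes along the coaction and along the inclusion, satisfying the cocycle condition. By (2), the grading of $A$ therefore induces one on $C(D)$.

The two base changes of $\epsilon$ differ by the scalar $\lambda^{-2d}$. Multiplying $\epsilon$ by a scalar $\mu$ multiplies $C(\Sigma)$ by $\mu^{E(\Sigma)}$. So $C(\Sigma)$ has degree $-2dE(\Sigma)$. After adding $-d\rho(D)$ to the degrees in each $C(D)$, it has degree $-d\chi(\Sigma)$.

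Property (4) is proved in §6.2.

If one only wants a link invariant, the Frobenius form can be dropped.

**Corollary 6.** *Every curvilinear algebra $A$ of rank $N\ge2$ gives a link invariant in $K^b(R)$. It takes the value $A$ on the unknot, and it becomes the Khovanov–Rozansky complex after any base change that provides a generator. In particular, this applies to the ring of integers of every number field other than $\mathbb Q$.*

*Proof.* Choose a base point on each component $L$ of $D$. Multiply $\varphi_{x,y}$ by the dots $w^{(\rho(L)-1)/2}$ at these points. By Lemma 3, this is again a descent datum.

For the trace of an isotopy, conjugation by these dots cancels the factor $w^{E(S)}$ of Proposition 4 on every component $S$. So the homotopy equivalences $\Psi_\xi(\Sigma)$ descend as above. ∎

## 6. Rank two

We need an explicit form of Khovanov's twisting isomorphism [Kh, Proposition 3]. Complete proofs of its existence are given in [Vo, INY]. We include a short one.

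**Lemma 7.** *For each diagram $D$, there are integers $\nu(s,\gamma)$, indexed by the circles $\gamma$ of the resolutions $s$, with the following property. For any Frobenius system and any $t\in A^\times$, multiplication by $t^{-\nu(s,\gamma)}$ on each circle is an isomorphism from the cube complex for $\epsilon$ to the cube complex for $\epsilon(t\,\cdot)$.*

*Proof.* The twisted comultiplication is $\Delta(t^{-1}\,\cdot)$. So we need $\nu$ to be additive at merges, to increase in total by $1$ at splits, and to stay fixed on the other circles.

Checkerboard colour $D$ with the unbounded region white. Let $\nu_0(s,\gamma)$ be $1$ if the region just inside $\gamma$ is black, and $0$ otherwise. Then
$$\sum_\gamma\nu_0(s,\gamma)=\tfrac12\bigl(\#\text{circles}+\chi(\text{black region})\bigr).$$

Changing a crossing from its $0$-resolution to its $1$-resolution changes $\chi(\text{black region})$ by $\pm1$. The sign depends only on the crossing. When it is $+1$, the function $\nu_0$ behaves as required. When it is $-1$, the change in $\sum\nu_0$ is too small by $1$.

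Mark a point of $D$ next to each crossing of the second kind. Define $\nu(s,\gamma)$ by adding to $\nu_0(s,\gamma)$ the number of marked points on $\gamma$ whose crossing is $1$-resolved in $s$. ∎

### 6.1 Proof of Theorem B

Clearly (1) implies (2) and (3). Let $n\ge1$ be the rank of $A$ at a prime of $R$, and take Euler characteristics over the residue field. A one-crossing diagram of the unknot shows that (2) forces $n^2-n=n$. A two-crossing diagram of the two-component unlink shows that (3) forces $2n^2-2n=n^2$. In either case $n=2$.

Now assume (4). Regard $A^e=A\otimes_RA$ as a Frobenius algebra over its first factor. Put $X=\Delta(1)$ and $\theta=m\Delta(1)$. For $z\in A^e$ we have $zX=m(z)X$. In particular $X^2=\theta X$.

We claim that $1,X$ is an $A$-basis of $A^e$. This can be checked with $R$ local. Then $A$ has a basis $1,x$, and $\epsilon$ is the twist by a unit $t$ of the form "coefficient of $x$". Thus
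$$X=(t^{-1}\otimes1)(1\otimes x-\bar x\otimes1).$$
The coefficient of $1\otimes x$ is a unit, which proves the claim.

Hence $A^e=A[X]/(X^2-\theta X)$. In particular, $\ker m$ is free over $A$ on $X-\theta$.

Let $\mathcal F_7$ be the system $\mathbb Z[H]\subset\mathbb Z[H,X]/(X^2-HX)$ of [Kh], with $\epsilon(1)=0$ and $\epsilon(X)=1$. By definition, $\widetilde C(D)=X\cdot\mathcal F_7(D)$, where $X$ acts at the base point. We have shown that the system $A\subset A^e$ is a twist of the base change of $\mathcal F_7$ along $H\mapsto\theta$.

The cube complex of $A\subset A^e$ is $A\otimes_R\mathcal F(D)$. Applying $\Delta$ to the circle through the base point gives an injective chain map
$$\mathcal F(D)\to A\otimes_R\mathcal F(D).$$
Its image is $X\cdot(A\otimes_R\mathcal F(D))$, since $XA^e=\Delta(A)$. The isomorphism of Lemma 7 commutes with $X$. Therefore
$$\mathcal F(D)\cong X\cdot\bigl(\mathcal F_7(D)\otimes_{\mathbb Z[H]}A\bigr)=\widetilde C(D)\otimes_{\mathbb Z[H]}A .$$
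The last equality holds because $\widetilde C(D)$ is a direct summand of $\mathcal F_7(D)$ in each degree.

Given a Reidemeister move, choose the base point outside its disc. Bar-Natan's equivalences and homotopies for $\mathcal F_7$ are supported in that disc [BN]. They commute with $X$, so they restrict to $\widetilde C$. This proves (1). ∎

### 6.2 Proof of Theorem A(4)

Let $N=2$ and let $D$ be nonempty. Two generators are related by $y=ux+b$ with $u\in R^\times$, and then $w=u^{-1}$.

At a vertex $s$ with $n$ circles, consider $j_x\varphi_{x,y}j_y^{-1}$, where $j$ is given by (F6). This map is $A^{\otimes n}$-linear, because $\varphi_{x,y}$ commutes with dots and the involution $a\mapsto\bar a$ does not depend on the generator. So it is multiplication by a unit of $A^{\otimes n}$.

Over $\Lambda_2$, substituting roots gives $2^n$ jointly injective homomorphisms
$$A^{\otimes n}\to\mathbb Z[x_1,x_2,b,u^{\pm1}].$$
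Each sends our unit to plus or minus a power of $u$. They all agree after setting $x_1=x_2$. Hence the unit is $\pm u^{n_s}$ for an integer $n_s$. Setting $y=x$ shows that the sign is $+$.

Over any base change with a generator $x$, let $J_x\colon C_x(D)\to\mathcal F(D)$ be $j_x$ followed by the isomorphism of Lemma 7 for $t_x$. Since $t_x=u^{-1}t_y$, the map $J_x\varphi_{x,y}J_y^{-1}$ acts at the vertex $s$ by $u^{\ell_s}$, where
$$\ell_s=n_s+\sum_\gamma\nu(s,\gamma).$$

These integers depend only on $D$ and $s$. Take the case $R=\Lambda_2$ and $\epsilon=\epsilon_x$. There $J_x\varphi_{x,y}J_y^{-1}$ is a chain map, and every edge map is a nonzero map of free modules over a domain. So all the $\ell_s$ equal one integer $\ell$.

Let $J'_x$ be $J_x$ followed by multiplication by $t_x^\ell$ at a fixed base point. Then $J'_x\varphi_{x,y}=J'_y$ in general. Thus $J'_\xi$ descends to an isomorphism $C(D)\cong\mathcal F(D)$. This completes the proof of Theorem A. ∎

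## 7. Proof of Theorem C

Let $R=\mathbb Q[r_1,r_2,r_3,r_4]$ and
$$A_0=R[v,z]/(v^2-r_1z-r_2,\ z^2-r_3v-r_4),\qquad A=A_0\times R^{N-4}.$$

The algebra $A_0$ is free on $1,v,z,vz$. Let $\epsilon$ be the coefficient of $vz$. Give $v,z,r_1,r_3$ weight $1$ and $r_2,r_4$ weight $2$. The Gram determinant of $\epsilon$ has weight $0$ and equals $\pm1$ at the origin, so it is a unit. Thus $A_0$ is Frobenius, and so is $A$.

A geometric fibre fails to be curvilinear only if the Jacobian matrix
$$\begin{pmatrix}2v&-r_1\\-r_3&2z\end{pmatrix}$$
is zero at one of its points. This happens only over the origin.

Let $K$ be an algebraic closure of the fraction field of $R$, and index the $N$ maps $A\to K$ by colours. Let $\mathcal B$ be the image of $A\otimes_RA$ in the ring of $K$-valued functions on ordered pairs of distinct colours. Let $I\subset\mathcal B$ be the ideal generated by all $a\otimes1-1\otimes a$.

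**Step 1: over $U$, the sheaf $I^3$ is a direct summand of $C^{-3}(D)$.** Take $D$ to be the counterclockwise closure of $\sigma_1^{-3}$. Its resolution $W$ in degree $-3$ is a circle of thickness two with three digons.

Let $G$ be the foam consisting of a cup of thickness two followed by three digon-cups. For the colours $i,j$ of its thick facet, each of $G_i$, $G_j$ and $G_i\cap G_j$ is a disc. Hence $\delta_G=u_{ij}$. There are no positive crossings, so $\eta=1$.

The residue fields are infinite, so $U$ is covered by affine opens on which $A$ has a generator $x$. Work on one of them. By (F2), $V_x(W)$ is spanned by decorations of $G$. It is free of rank $8\binom N2$, which is the number of colourings of $G$. Since the $x_i$ are distinct in $K$, this identifies $V_x(W)$ with the ring of decorations of $G$.

Let $\mathcal B$ act on the first digon. Let $d_n^x$ be the difference of the dots $x$ on the two sides of the $n$-th digon. Since $2$ is invertible, the digon relation gives
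$$V_x(W)=\mathcal B\,G\ \oplus\ \mathcal B\,d_2^xG\ \oplus\ \mathcal B\,d_3^xG\ \oplus\ \mathcal B\,d_2^xd_3^xG .$$

For another generator $y$, we have $d_n^y=ud_n^x$, where $u\in\mathcal B^\times$ is the function $u_{ij}$. So $\varphi_{x,y}$ preserves this decomposition, and
$$\varphi_{x,y}(d_2^yd_3^yG)=u^3\,d_2^xd_3^xG .$$
Locally, $I^3$ is free over $\mathcal B$ on $(x\otimes1-1\otimes x)^3$. It has the same transition functions $u^3$. So the last summands glue to $I^3|_U$.

**Step 2: $H^2(U,I^3)\ne0$.** Let $\mathcal B_0$ be the direct factor of $\mathcal B$ coming from $A_0\otimes_RA_0$. Use primes for the second tensor factor, and put
$$p_1=v-v',\quad p_2=z-z',\quad s_1=v+v',\quad s_2=z+z'.$$
Then
$$A_0\otimes_RA_0=\mathbb Q[r_1,r_3,p_1,p_2,s_1,s_2]/(p_1s_1-r_1p_2,\ p_2s_2-r_3p_1).$$
These two relations are, up to sign, $2\times2$ minors of
$$\begin{pmatrix}p_1&r_1&s_2\\p_2&s_1&r_3\end{pmatrix}.$$

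The third minor, $r_1r_3-s_1s_2$, vanishes on pairs of distinct colours, since there $(p_1,p_2)\ne(0,0)$. On pairs of equal colours it is $r_1r_3-4vz\ne0$.

The quotient by all three minors is the homogeneous coordinate ring of the Segre variety $\mathbb P^1\times\mathbb P^2$. It is a four-dimensional domain that is finite over $R$, so it is torsion-free over $R$. It therefore equals $\mathcal B_0$.

The ideal $I\mathcal B_0=(p_1,p_2)$ cuts out $\mathbb P^1\times(\text{line})$. So its cube defines the sheaf $\mathcal O(0,-3)$. The preimage of $U$ under the finite map $\operatorname{Spec}\mathcal B_0\to\mathbb A^4$ is the cone minus its vertex. Hence
$$H^2(U,I^3\mathcal B_0)=\bigoplus_{n\in\mathbb Z}H^2\bigl(\mathbb P^1\times\mathbb P^2,\mathcal O(n,n-3)\bigr).$$
The summand with $n=0$ is $H^2(\mathbb P^2,\mathcal O(-3))\ne0$.

Steps 1 and 2 give $H^2(U,C^{-3}(D))\ne0$. On the other hand, $H^2(U,\mathcal O_U)=0$. Every vector bundle on $\mathbb A^4$ is a summand of a trivial bundle, so its restriction to $U$ has vanishing $H^2$. Thus $C^{-3}(D)$ does not extend. ∎
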